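\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,array}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\title[Optimal bounds for $F$-splitting of Fano threefolds]
{Optimal bounds for Frobenius splitting in the 105 families of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
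\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}

\begin{abstract}
For each of the 105 families of smooth Fano threefolds, we determine the characteristics in which it has a member that is not $F$-split. Exactly 26 families have such a member in some characteristic. In particular, prime Fano threefolds of genus $10$ and $12$ are $F$-split in every positive characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A variety $X$ of characteristic $p>0$ is $F$-split, in the sense of Mehta and Ramanathan \cite{MR85}, if $\MO_X\to F_*\MO_X$ splits. For smooth del Pezzo surfaces, the dependence of this property on $p$ is known degree by degree. A surface of degree $d$ that is not $F$-split exists exactly when $d=1$ and $p\le5$, or $d=2$ and $p\le 3$, or $d=3$ and $p=2$ \cite[Example 5.5]{Har98}.

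Smooth Fano threefolds form 105 families in every characteristic \cite{FanoIV}, \cite{Tan105}. Kawakami and Tanaka showed that those of Picard number or index at least two are $F$-split for $p>5$ \cite[Theorem G]{KT2}. Tanaka then treated the prime ones, building on the genus $8$ case \cite{KanT8}, and concluded that all Fano threefolds are $F$-split for $p>11$ \cite[Theorem 1.1]{Tan26}. His bound is optimal as a uniform bound. It is deduced from a table of sufficient conditions, one for each genus \cite[Theorem 1.4]{Tan26}.

In this paper we find the necessary and sufficient condition for every family. We use the Mori--Mukai numbers. The symbol $V_d$ denotes a Fano threefold of index two with $(-K/2)^3=d$, and $S_d$ a smooth del Pezzo surface of degree $d$.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$. Attach an integer $p_0$ to each family of smooth Fano threefolds by the table below, and set $p_0:=1$ for the $79$ families not listed.
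\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
$p_0$ & prime, of genus & $\rho=1$, index $2$ & $\rho=2$ & $\rho\ge3$\\ \hline
$11$ & $2$ & & & \\
$7$ & $3$ & & & \\
$5$ & $4$ & $V_1$ & 2-1 & $\PP^1\times S_1$\\
$3$ & $5$, $6$ & $V_2$ & 2-2, 2-3 & $\PP^1\times S_2$\\
$2$ & $7$, $8$, $9$ & $V_3$ & 2-4, 2-5, 2-6, 2-8, & 3-2, 3-10,\\
 & & & 2-10, 2-11, 2-24 & $\PP^1\times S_3$
\end{tabular}
\end{center}
Then the following hold for each family:
\begin{enumerate}
\item If $p>p_0$, then every member over $k$ is $F$-split.
\item If $p\le p_0$, then some member over $k$ is not $F$-split.
\end{enumerate}
\end{thm}

For a smooth Fano variety, $F$-splitting is equivalent to global $F$-regularity. The prime case of Theorem \ref{main} therefore reads as follows.

\begin{thm}\label{main prime}
All prime Fano threefolds of genus $g$ over $k$ are globally $F$-regular if and only if $p$ satisfies the following condition:
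{\small\[
\begin{array}{c|cccccccccc}
g&2&3&4&5&6&7&8&9&10&12\\ \hline
&p>11&p>7&p>5&p>3&p>3&p>2&p>2&p>2&p>0&p>0
\end{array}
\]}
\end{thm}

\begin{rem}
Let us compare these statements with earlier work.
\begin{enumerate}
\item The sufficiency in Theorem \ref{main prime} is \cite[Theorem 1.4]{Tan26}, except that $p>3$ is assumed there for $g=10$ and $p>2$ for $g=12$. We remove these two assumptions and show that every other excluded prime has to be excluded.
\item Several of the elementary examples are known, such as those of Fermat type, the products, and the wild conic bundles of \cite{MS03}; see \cite[Sections 1 and 8]{KT2}. We include them for completeness. The existence of an example for $(g,p)=(9,2)$ is stated in \cite{Tan26}, but it needs a different proof (Remark \ref{r g9}).
\item The overview in the introduction of \cite{KT2} names No.\ 3-10 as the only exception to $F$-splitting for $3\le\rho\le5$. No.\ 3-2 turns out to be a second one, so we give proofs for all of these families.
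\end{enumerate}
\end{rem}

\subsection{Overview of the proof}
The method of \cite{Tan26} is to prove $H^1(X,\Omega^2_X(-pK_X))=0$. We extend it to $(g,p)=(10,3)$ by using good filtrations in place of simple modules. In almost all other cases we work directly with the trace
\[
\tau_X\colon H^0(X,(1-p)K_X)\to k,
\]
which is nonzero exactly when $X$ is $F$-split.

Suppose $p=2$. On the $G_2$-variety, the trace is the Lie bracket of $\g_2$. Hence a threefold of genus $10$ that is not $F$-split is cut out by two commuting elements, and we show that such a section is singular. For $g=12$, we transfer the question to $V_5$ by the double projection from a line. For $g=7$ and $g=8$, an automorphism of order $9$ or $11$ forces the trace to vanish. The examples for $g=6$ and $g=9$ come from computing the trace on an affine cell.

For $(g,p)=(4,5)$, we take a triple cover of a quadric threefold branched along a superspecial K3 surface. The trace vanishes because the Hasse invariant has a multiple zero at this surface. The required polarisation is found inside a Niemeier lattice.

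The non-prime families are treated in Sections \ref{s examples}--\ref{s rho3}.

\section{Preliminaries}

\subsection{Notation}
\begin{enumerate}
\item The base field $k$ is algebraically closed of characteristic $p>0$. Fano threefolds are smooth.
\item A Fano threefold $X$ is {\em prime of genus} $g$ if $\Pic X=\Z K_X$ and $(-K_X)^3=2g-2$.
\item $Q\subset\PP^4$ is a smooth quadric, $W\subset\PP^2\times\PP^2$ is a smooth divisor of bidegree $(1,1)$, and $V_7$ is the blowup of $\PP^3$ at a point.
\item In a polynomial ring, $\m^{[p]}$ is the ideal generated by the $p$-th powers of the variables. For polynomials, $\equiv$ means congruence modulo $\m^{[p]}$.
\item $\PP(V)$ is the space of lines in $V$.
\end{enumerate}

\subsection{Fano threefolds and del Pezzo surfaces}

The Mori--Mukai list \cite{MM81} is valid over $k$ \cite{FanoIII}, \cite[Section 7]{FanoIV}. We recall the description of each family where it is used. The number of a Fano threefold is constant in smooth families of Fano threefolds, also in mixed characteristic \cite[Section 3]{Tan105}. So the complete intersections and double covers constructed below have the expected numbers, as one sees by lifting their equations.

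\begin{thm}\label{t known}
Let $X$ be a Fano threefold.
\begin{enumerate}
\item If $X$ is not prime and $p>5$, then $X$ is $F$-split.
\item Let $X$ be prime of genus $g$. Then $X$ is $F$-split if $g\le9$ and $p>p_0$, or $g=10$ and $p>3$, or $g=12$ and $p>2$.
\item If $H^2(X,\Omega^1_X(-pK_X))=H^1(X,\Omega^2_X(-pK_X))=0$, then $X$ is $F$-split.
\item If $X$ is prime of genus $g\ge5$, then $H^2(X,\Omega_X^1(-mK_X))=0$ for $m\ge2$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Theorem G]{KT2} and \cite[Theorem 1.4, Propositions 2.2 and 3.1]{Tan26}.
\end{proof}

\begin{thm}\label{t dP}
\leavevmode
\begin{enumerate}
\item A smooth del Pezzo surface of degree $d$ is $F$-split if $d\ge4$, or $d=3$ and $p>2$, or $d=2$ and $p>3$, or $p>5$.
\item A canonical del Pezzo surface of degree $d$ is $F$-split if $d\ge5$, or $d=4$ and $p>2$, or $d\ge2$ and $p>3$.
\item Let $X\to\PP^1$ be a contraction of a Fano threefold. A general fibre is canonical if it is normal, and this is always so for $p\ge5$.
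\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Example 5.5]{Har98}, \cite[Theorem A]{KTdP}, and \cite[Theorems 3.3 and 3.7]{BT}, respectively.
\end{proof}

\subsection{The trace}

Let $Y$ be a smooth projective variety. Let $\tau_Y\colon H^0(Y,(1-p)K_Y)\to k$ be the $p$-th power of the map induced by the trace $F_*\omega_Y^{1-p}\to\MO_Y$. We use two facts from \cite[Section 1.3]{BK}. First, $Y$ is $F$-split if and only if $\tau_Y\ne0$. Second, if $t_1,\dots,t_n$ are local coordinates at any closed point, then
\[
\tau_Y\bigl(f\,(dt_1\wedge\dots\wedge dt_n)^{1-p}\bigr)=\text{the coefficient of $(t_1\cdots t_n)^{p-1}$ in $f$}.
\]
Thus $\tau_Y$ is invariant under automorphisms, and a section that is regular on two birational models has the same trace on both. In particular, $F$-splitting descends along birational morphisms and is preserved by isomorphisms in codimension one. If $Y$ is toric with Cox coordinates $x_i$, then $\tau_Y$ is the coefficient of $\prod x_i^{p-1}$. Flag varieties are $F$-split and projectively normal \cite[Chapters 2 and 3]{BK}.

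\begin{lem}\label{l trace}
Let $X$ and $Y$ be smooth projective varieties.
\begin{enumerate}
\item If $X\subset Y$ is a complete intersection $\{f_1=\dots=f_c=0\}$, then
\[
\tau_X(u|_X)=\tau_Y\bigl((f_1\cdots f_c)^{p-1}u\bigr).
\]
\item Let $X\to Y$ be a double cover $y^2+ay+b=0$, where $a\in H^0(L)$, $b\in H^0(L^2)$, and $H^0(L^{-1})=0$. Write a section of $(1-p)K_X$ as $u+yv$, with $u,v$ defined on $Y$. Then
\[
\tau_X(u+yv)=\begin{cases}\pm\tau_Y(b^{(p-1)/2}u)&\text{if $p>2$ and $a=0$,}\\ \tau_Y(au+bv)&\text{if $p=2$ and $a\neq0$.}\end{cases}
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take local coordinates that include the $f_i$. In (2), the section is $(u+yv)(2y+a)^{p-1}(dt)^{1-p}$ in local coordinates $t$ on $Y$, and we compute at a point where the cover is \'etale. If $p>2$, then the term containing $v$ changes sign under the involution, so it has trace zero. If $p=2$, then $a(u+yv)=au+bv+y^2v$. The last term contributes $y$ times the trace of $v$, and the trace of $v$ lies in $H^0(L^{-1})=0$.
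\end{proof}

\begin{rem}\label{r Fedder}
We refer to each of the following as {\em Fedder's criterion}. The first is \cite{Fed83} applied to the section ring, and the other two follow from Lemma \ref{l trace}.
\begin{enumerate}
\item A normal complete intersection $\{f_1=\dots=f_c=0\}$ in the smooth locus of a weighted projective space is $F$-split if and only if $(f_1\cdots f_c)^{p-1}\not\equiv0$.
\item A smooth divisor $X=\{f=0\}$ on a smooth projective toric variety $P$ is $F$-split if $f^{p-1}\not\equiv0$. The converse holds if $H^1(P,(1-p)K_P-pX)=0$.
\item If $Y$ is toric in Lemma \ref{l trace}(2), then $X$ fails to be $F$-split if and only if $b^{(p-1)/2}\equiv0$ (for $p>2$) or $a\equiv b\equiv0$ (for $p=2$).
\end{enumerate}
\end{rem}

\begin{lem}\label{l blowup}
Let $D$ be an effective divisor on a smooth projective threefold $Y$. Assume one of the following:
\begin{enumerate}
\item[(a)] $Y$ is toric and $D$ is reduced and torus-invariant.
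\item[(b)] $D$ is a normal $F$-split prime divisor and $-(K_Y+D)$ is ample.
\item[(c)] $D\sim-K_Y$, and $D=\{t_1t_2t_3=0\}$ for local coordinates at some point.
\end{enumerate}
Then every smooth projective $X$ with a birational morphism $f\colon X\to Y$ such that $f^*(K_Y+D)-K_X\ge0$ is $F$-split. This applies to $Y$ itself and to its blowup along disjoint smooth curves on $D$.
\end{lem}

\begin{proof}
There is a section $\sigma$ with $\tau_Y(\sigma)\neq0$ whose divisor contains $(p-1)D$. For (a) and (c) this is the coefficient formula. For (b) it is inversion of adjunction; see \cite[Lemma 2.7]{CTW} and \cite[Section 2.4]{KT2}. The assumption on $f$ makes $\sigma$ regular on $X$.
\end{proof}

\subsection{Smooth members}

We say that a space $V$ of sections of a line bundle $M$ on a smooth variety $U$ {\em generates $1$-jets} if $V\to M\otimes\MO_U/\m_x^2$ is surjective for every closed point $x$. An example is $\sum_i x_i^pH^0(A)$, where $A$ is very ample and the sections $x_i$ have no common zero.

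\begin{lem}\label{l Bertini}
Assume that $V$ generates $1$-jets of $M$ on $U$. Fix $b_0\in H^0(M)$ and let $b\in b_0+V$ be general.
\begin{enumerate}
\item The divisor $\{b=0\}$ is smooth.
\item If $M=L^2$ and $a\in H^0(L)$ is fixed, with $a\ne0$ when $p=2$, then the double cover $y^2+ay+b=0$ is smooth.
\end{enumerate}
Moreover, the following holds:
\begin{enumerate}
\item[(3)] Let $f_1,\dots,f_c$ be forms of degree $p$ on a smooth variety $Y\subset\PP^n$. If the locus where their differentials are dependent has dimension less than $c$, then the equations $f_i+\ell_i^p=0$ define a smooth complete intersection in $Y$ for general linear forms $\ell_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Being singular at a given point imposes $\dim U+1$ independent conditions on $b$. The possible singular points lie in $U$ in case (1) and in $\{2y+a=0\}$ in case (2), and both sets have dimension at most $\dim U$. In (3), the differentials do not depend on the $\ell_i$, and passing through a given point imposes $c$ conditions.
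\end{proof}

\section{Case $g\le5$}

\begin{prop}\label{p low}
Let $2\le g\le5$ and $p\le p_0$, with $(g,p)\ne(4,5)$. Then there exists a prime Fano threefold of genus $g$ that is not $F$-split.
\end{prop}

\begin{proof}
We apply Fedder's criterion. For $p\ge5$, the binary form $h(s,t):=s^{p-2}t+t^{p-1}$ has distinct roots and satisfies $h^2\equiv0$. Note that a sum of $n$ elements of square zero has $(n+1)$-st power zero.

\smallskip
($g=2$) Consider $y^2+ay+b=0$ over $\PP^3$, with $a=x_0^3$ for $p=2$ and $a=0$ otherwise. For $p\le5$, take a general sextic $b\in\m^{[p]}$ (Lemma \ref{l Bertini}). For $p=7$, take $b=h(x_0,x_1)+h(x_2,x_3)$, so that $b^3\equiv0$. For $p=11$, take $b=\sum x_i^6$, so that $b^5\equiv0$.

\smallskip
($g=3$) For $p\le3$, take a general quartic in $\m^{[p]}$. For $p=5$, take $h(x_0,x_1)+h(x_2,x_3)+x_4^4$. For $p=7$, take $\sum x_i^4$.

\smallskip
($g=4$) For $p=2$, intersect the Fermat cubic fourfold with a general quadric. For $p=3$, set
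\[
\gamma:=y^2z-xz^2,\qquad \gamma':=y'^2z'-x'z'^2,\qquad q:=(y^2+xz)+(x'^2+y'z'),
\]
and $c:=\gamma+\gamma'+\ell^3$ for a general linear form $\ell$. We have $\gamma^2\equiv\gamma'^2\equiv\gamma\cdot(y^2+xz)\equiv0$. Hence
\[
(qc)^2\equiv2\gamma\gamma'(x'^2+y'z')^2\equiv0,
\]
as every form of degree $7$ in three variables lies in $\m^{[3]}$. By Lemma \ref{l Bertini}(3), it remains to see that $dc=\lambda\,dq$ holds at only finitely many points of $\{q=0\}$. If $\lambda=0$, then $y=z=y'=z'=0$, and then $x'=0$. Otherwise we rescale the point so that $\lambda=1$. The equations become
\[
-z^2=z,\quad yz=y,\quad y^2+xz=x,\qquad x'=z'^2,\quad 2y'z'=z',\quad y'^2+x'z'=y',
\]
and they have finitely many solutions.

\smallskip
($g=5$, $p=2$) Set
\[
q_1:=x_0x_1+x_2x_3+x_4x_5,\qquad q_2:=x_6x_0+x_1x_2,\qquad q_3:=x_3x_4+x_5x_6.
\]
Then $q_2q_3\equiv x_0x_3x_4x_6+x_1x_2x_3x_4+x_1x_2x_5x_6$, and so $q_1q_2q_3\equiv0$. The polar form of $\sum t_iq_i$ has rank $6$, except at $t=(0:1:0)$ and $(0:0:1)$, where it has rank $4$. Thus the $dq_i$ are dependent only on a set of dimension at most two. By Lemma \ref{l Bertini}(3), the quadrics $q_i+\ell_i^2$ give an example.

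\smallskip
($g=5$, $p=3$) Let $\alpha_1,\alpha_2,\alpha_3$ be the elements of $\mathbb F_3$. Let $\beta_1,\dots,\beta_4$ be the roots of $t^4+t^2-1$, which are distinct and lie outside $\mathbb F_3$. Set
\[
c_{ij}:=(\alpha_i-\beta_j)^{-1},\qquad L_i:=\sum_{j=1}^4c_{ij}y_j^2,\qquad q_i:=x_i^2+L_i.
\]
All minors of the Cauchy matrix $(c_{ij})$ are nonzero, so $\{q_1=q_2=q_3=0\}\subset\PP^6$ is smooth. The function $t^{-2}-(t-1)^{-2}-(t+1)^{-2}$ vanishes at every $\beta_j$, so the matrix $(c_{ij}^2)$ has rank at most two. Borchardt's identity \cite{Bor57} states that a square Cauchy matrix satisfies $\det(c_{ij}^2)=\det(c_{ij})\operatorname{per}(c_{ij})$. Hence all $3\times3$ permanents of $(c_{ij})$ vanish, which means that $L_1L_2L_3\equiv0$. Since $q_i^2\equiv L_i(2x_i^2+L_i)$, we get $(q_1q_2q_3)^2\equiv0$.
\end{proof}

\subsection{Genus $4$ in characteristic five}

The next lemma uses Nikulin's gluing of lattices \cite{Nik}. The idea of studying K3 surfaces through Niemeier lattices is taken from Kond\=o \cite{Kon}.

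\begin{lem}\label{l lattice}
There exist an even lattice $\Lambda$ of signature $(1,21)$ with $\Lambda^\vee/\Lambda\simeq(\Z/5)^2$ and a vector $h\in\Lambda$ with $h^2=6$ such that no $e\in\Lambda$ satisfies
\[
(e^2,e\cdot h)\in\{(-2,0),(0,1),(0,2),(0,3)\}.
\]
\end{lem}

\begin{proof}
Let $N\subset\Z^{24}$ be the inverse image of the extended binary Golay code, with the form $c\cdot d=\frac12\sum c_id_i$. It is even and unimodular \cite{CS}. Its vectors of norm $2$ have shape $(\pm2,0^{23})$, and those of norm $4$ have shape $(\pm2,\pm2,0^{22})$ or $((\pm1)^8,0^{16})$. Choose two octads meeting in two points, say $\{1,2\}\cup A$ and $\{1,2\}\cup B$. Let $C$ be the set of the remaining ten points. Define $r,u,v\in N$ by
\[
\begin{array}{c|ccccc}
&1&2&A&B&C\\ \hline
r&2&0&0^6&0^6&0^{10}\\
u&0&2&0^6&1^6&1^{10}\\
v&0&2&1^6&0^6&1^8,(-1)^2
\end{array}
\]
Then $r^2=2$, $u^2=v^2=10$, $u\cdot v=5$, and $r\cdot u=r\cdot v=0$. The columns $A$ and $B$ show that $M:=\Z r+\Z u+\Z v$ is primitive. We have $M^\vee/M\simeq\Z/6\oplus(\Z/5)^2$, and the first summand is generated by $m:=r/2+(u+v)/3$, of norm $23/6$.

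Set $K:=M^\perp$. It has no vector of norm $2$, since the supports of $r,u,v$ cover all coordinates. As $N$ is unimodular, we have $K^\vee/K\simeq M^\vee/M$, and there is $\kappa\in K^\vee$ of order $6$ modulo $K$ with $m+\kappa\in N$. In particular, $\kappa^2\in\frac16+2\Z$. Hence
\[
\Lambda:=\bigl(\Z h\oplus K(-1)\bigr)+\Z\,(h/6+\kappa),\qquad h^2=6,
\]
is an even lattice with the required signature and discriminant group, and $h^\perp=K(-1)$. This excludes $(-2,0)$.

Suppose that $e^2=0$ and $j:=e\cdot h\in\{1,2,3\}$. Doubling $e$ if $j=1$, we may assume $j\in\{2,3\}$. Then $e=jh/6+x$, where $x\in j\kappa+K$ has norm $j^2/6$ in $K^\vee$, and $x+jm\in N$. If $j=3$, then $x+r/2\in N$ has norm $2$ and product $1$ with $r$, which is impossible. If $j=2$, then $w:=(u+v)/3-x\in N$ has norm $4$, and $\sum w_iu_i=2\,w\cdot u=10$. But the two possible shapes of $w$ give $\sum w_iu_i\le6$ and $\sum w_iu_i\le9$, respectively.
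\end{proof}

\begin{prop}\label{p g4}
If $p=5$, then there exists a prime Fano threefold of genus $4$ that is not $F$-split.
\end{prop}

\begin{proof}
Let $E$ be a supersingular elliptic curve and let $S$ be the Kummer surface of $E\times E$.

\smallskip
{\em Step 1: $S$ is a cubic section of a smooth quadric in $\PP^4$.}
The lattice $\Pic S$ has rank $22$ and discriminant group $(\Z/5)^2$ \cite[Section 7]{Ogu79}. An even hyperbolic lattice with these invariants is unique \cite[Section 1]{RS}, so $\Pic S\simeq\Lambda$. After applying reflections and a sign change, $h$ is nef. It is then ample, as it is orthogonal to no $(-2)$-class. Since there is no isotropic class of degree $1$ or $2$, it is very ample \cite{SD}. It embeds $S$ as a complete intersection $\{q=c=0\}\subset\PP^4$ of a quadric and a cubic. If $\{q=0\}$ were singular, it would contain a plane. This plane would cut out a plane cubic $e\subset S$, with $e^2=0$ and $e\cdot h=3$, contrary to Lemma \ref{l lattice}.

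\smallskip
{\em Step 2: the map $\varphi\colon H^2(S,\MO_S)\to H^2_{\dR}(S)$ induced by $F\colon\MO_S\to\Omega_S^\bullet$ has image in the Hodge subspace $\Fil^2$.}
The analogous map for $H^1$ of $E$ has image in $\Fil^1$, because $E$ is supersingular. By cup product, the claim holds for $E\times E$, and hence for its blowup $A$ at the $2$-torsion points. Pullback by the double cover $A\to S$ is injective on $H^2_{\dR}$ and bijective on $\Fil^2$. The claim for $S$ follows.

\smallskip
{\em Step 3: $q^4c^3\equiv0$.}
We follow an argument of Ogus \cite{Ogu01}. Let $c'$ be any cubic, and consider the family $\{q=c+tc'=0\}$ near $t=0$. Frobenius multiplies the standard generator $\eta$ of the relative $H^2(\MO)$ by
\[
H(t):=\text{the coefficient of $(x_0\cdots x_4)^4$ in $q^4(c+tc')^4$}.
\]
The class $\varphi(\eta)$ lifts $H(t)\eta$ and is horizontal for the Gauss--Manin connection \cite{Kat}. Let $\omega$ be the relative $2$-form dual to $\eta$. Then
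\[
H=\la\varphi(\eta),\omega\ra,\qquad H'=\la\varphi(\eta),\nabla_{d/dt}\,\omega\ra.
\]
Griffiths transversality gives $\nabla_{d/dt}\,\omega\in\Fil^1=(\Fil^2)^\perp$. So $H'(0)=0$ by Step 2. In other words, $(x_0\cdots x_4)^4$ does not occur in $q^4c^3c'$ for any cubic $c'$. As $q^4c^3$ has degree $17$, this proves the claim.

\smallskip
Now set $X:=\{q=x_5^3-c=0\}\subset\PP^5$. It is a cyclic triple cover of a smooth quadric branched along $S$, so it is smooth. Step 3 gives $q^4(x_5^3-c)^4\equiv q^4(c^4-4c^3x_5^3)\equiv0$.
\end{proof}

\section{Genus 6}

\begin{nota}\label{n V5}
In every characteristic, $V_5\subset\PP^6$ is defined by
\begin{gather*}
a_0a_4-a_1a_3+a_2^2,\qquad a_0a_5-a_1a_4+a_2a_3,\qquad a_0a_6-a_2a_4+a_3^2,\\
a_1a_6-a_2a_5+a_3a_4,\qquad a_2a_6-a_3a_5+a_4^2
\end{gather*}
\cite[Section 2.2]{IKTT}. These equations are symmetric under $a_i\leftrightarrow a_{6-i}$. The chart $a_0=1$ is an affine space with coordinates $(x,y,z)=(a_1,a_2,a_3)$, on which
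\[
a_4=xz-y^2,\qquad a_5=x^2z-xy^2-yz,\qquad a_6=xyz-y^3-z^2.
\]
The trace $\tau\colon H^0(V_5,\MO(2p-2))\to k$ is the coefficient of $(xyz)^{p-1}$. If $a_i$ is given weight $i$, then $\tau$ vanishes on monomials of weight different from $6(p-1)$.
\end{nota}

\begin{lem}\label{l V5}
Assume $p=2$. The pairing $(u,v)\mapsto\tau(uv)$ on $H^0(V_5,\MO(1))$ is alternating with radical $ka_3$, and $\tau(a_1a_5)=1$.
\end{lem}

\begin{proof}
The coefficient of $xyz$ is $1$ in each of $a_0a_6$, $a_1a_5$, $a_2a_4$, and it is $0$ in $a_3^2$.
\end{proof}

\begin{prop}\label{p g6}
If $p\le3$, then there exists a prime Fano threefold of genus $6$ that is not $F$-split.
\end{prop}

\begin{proof}
We construct double covers of $V_5$ with $L=\MO(1)$ and apply Lemma \ref{l trace}(2).

Assume $p=2$. The hyperplane $\ker\tau\subset H^0(\MO(2))$ generates $1$-jets. Otherwise $\tau$ would kill all quadrics singular at some point. The six-dimensional space of linear forms vanishing there would then be isotropic, contrary to Lemma \ref{l V5}. Hence $y^2+a_3y+b=0$ is smooth for general $b\in\ker\tau$. Its trace is zero, since $\tau(a_3u)=\tau(b)=0$ for every linear form $u$.

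Assume $p=3$, and set $b:=a_0a_1+a_5a_6$. The only quadratic monomials of weight $1$ and $11$ are $a_0a_1$ and $a_5a_6$. The value $\tau(a_0a_1a_5a_6)$ is the coefficient of $xy^2z^2$ in $a_5a_6$, which is $1-1=0$. Thus $\tau(bu)=0$ for every quadric $u$. It remains to show that the branch divisor $\{b=0\}$ is smooth.

Consider a singular point in the chart $a_0=1$. The weighted Euler relation gives $x+11a_5a_6=0$, and together with $b=0$ this yields $x=0$. The only critical point of $b|_{x=0}=y^4z+yz^3$ is the origin, where $\partial b/\partial x=1$. So this chart has no singular point, and by symmetry neither has the chart $a_6=1$.

At a point with $a_0=a_6=0$ we have $(a_1,a_5)\ne(0,0)$, so we may assume $a_1=1$. Then $a_0,a_2,a_5$ are \'etale coordinates near the point, and $db=da_0+a_5\,da_6$ there. This is nonzero if $a_5=0$. It is also nonzero if $a_5\neq0$, because the restriction of $a_6$ to $\{a_0=0\}$ is $a_2a_5-a_2^5$.
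\end{proof}

\section{Genus 7}

In this section and the next three, $\Sigma$ is the homogeneous Mukai variety of the given genus and $V:=H^0(\Sigma,\MO(1))$. If a threefold $X\subset\Sigma$ is a smooth complete intersection of $w_1,\dots,w_c\in V$, then $V\to H^0(X,-K_X)$ is surjective by the Koszul complex. So, for $p=2$, Lemma \ref{l trace} gives
\begin{equation}\label{e linear}
\text{$X$ is not $F$-split}\iff\tau_\Sigma(w_1\cdots w_cv)=0\text{ for all }v\in V.
\end{equation}

\begin{prop}\label{p g7}
If $p=2$, then there exists a prime Fano threefold of genus $7$ that is not $F$-split.
\end{prop}

\begin{proof}
Here $V$ is a half-spin representation of $\Spin_{10}$. It has a basis $e_I$, indexed by the subsets $I\subset\{1,\dots,5\}$ of even size, where $e_I$ has weight $\sum_{i\in I}\epsilon_i-\frac12\sum_{i=1}^5\epsilon_i$. Let $s_I$ be the dual coordinates, and write $\hat\jmath$ for the complement of $\{j\}$. The spinor variety $\Sigma'\subset\PP(V)$ has codimension five and satisfies
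\[
s_\emptyset s_{ijlm}=s_{ij}s_{lm}+s_{il}s_{jm}+s_{im}s_{jl},\qquad\sum_{j\ne i}s_{ij}s_{\hat\jmath}=0.
\]
On $\{s_\emptyset\ne0\}$ it is defined by the first five equations.

From now on, $i$ runs over $\{1,2,3\}$ and is read modulo $3$. Let $\lambda_1,\lambda_2,\lambda_3$ be the cube roots of unity. Let $U\subset V$ consist of the vectors
\[
z(e_\emptyset+e_{1234})+\sum_ia_i(e_{i4}+\lambda_ie_{i5})+\sum_ib_i(e_{i,i+1}+e_{\hat\imath}),
\]
and let $X\subset\Sigma$ be the common zero scheme of $U$.

\smallskip
{\em Step 1: $\Gamma:=\Sigma'\cap\PP(U)$ is a smooth curve.}
The equations restrict to
\begin{gather*}
zb_i=\lambda_ia_{i+1}a_{i+2},\qquad\sum a_ib_{i+1}=z^2,\qquad\sum\lambda_ia_ib_{i+1}=0,\\
b_ib_{i+1}+b_{i+2}^2=\lambda_ia_iz,\qquad\sum a_ib_i=0,\qquad\sum\lambda_ia_ib_i=0.
\end{gather*}
On $z=1$, the scheme $\Gamma$ is given in the coordinates $a_i$ by $\sum m_i=1$ and $\sum\lambda_im_i=0$, where $m_i:=\lambda_{i+1}a_i^2a_{i+2}$. If $a_i=0$, then $m_i=m_{i+1}=0$, which is impossible. The map $(a_i)\mapsto(m_i)$ of tori has degree $9$, so it is \'etale. Hence this part of $\Gamma$ is \'etale over a line.

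On $z=0$, it suffices to find five independent linear equations for each tangent space. At most one $a_i$ is nonzero. If $a_i\neq0$, then all other coordinates vanish, and the tangent space satisfies $da_{i+1}=da_{i+2}=db_i=db_{i+1}=dz=0$. If all $a_i$ vanish, then all $b_i$ are nonzero, and the tangent space satisfies
\[
dz=0,\qquad\sum b_i\,da_i=\sum\lambda_ib_i\,da_i=0,\qquad db_1/b_1=db_2/b_2=db_3/b_3.
\]

\smallskip
{\em Step 2: $X$ is a smooth threefold.}
This is the duality between orthogonal linear sections (cf.\ \cite{Muk95}), which we check in our characteristic. If the claim fails at $x\in X$, then some $0\ne w\in U$ is tangent to $\Sigma$ at $x$. After moving the pair $(x,w)$ by the group, we have $x=[s_\emptyset]$, and $w$ lies in the span of the five $e_{\hat\jmath}$. Using the Levi subgroup, we may further assume $w=e_{1234}$. Thus $[w]\in\Sigma'$. The tangent space of $\Sigma'$ at $[w]$ is spanned by the $e_I$ such that $I$ differs from $\{1,2,3,4\}$ in at most two elements, so it lies in the hyperplane $x$. This hyperplane also contains $\PP(U)$. Hence $\Gamma$ has a tangent space of dimension at least two, contrary to Step 1.

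\smallskip
{\em Step 3: $X$ is not $F$-split.}
Define $\mu_9\to\Spin_{10}$ by sending $(\epsilon_1,\dots,\epsilon_5)$ to $(1,4,7,6,6)$ modulo $9$. The weights of $V$ are $0$, the weight $6$ three times, and each unit of $\Z/9$ twice. The seven basis vectors of $U$ displayed above are eigenvectors, of weights $6$; $4,7,1$; and $2,8,5$. Their product has weight $6$. Since $\tau_\Sigma$ is invariant and $V$ has no vector of weight $3$, we conclude by \eqref{e linear}.
\end{proof}

\section{Genus 8}

We use the reduction of the threefold associated with the Klein cubic (cf.\ \cite{Pro}).

\begin{prop}\label{p g8}
If $p=2$, then there exists a prime Fano threefold of genus $8$ that is not $F$-split.
\end{prop}

\begin{proof}
Let $E$ have the basis $e_\infty$ and $e_i$ for $i\in\Z/5$. Then $\Sigma$ is the Grassmannian of two-dimensional subspaces of $E^\vee$, and $V=\wedge^2E$. Let $X\subset\Sigma$ be defined by the five forms
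\[
w_i:=e_\infty\wedge e_i+e_{i+1}\wedge e_{i+2}.
\]
If $X$ is not a smooth threefold at $[\Pi]$, then $\Pi$ lies in the kernel of some $w_t=\sum t_iw_i\ne0$. The derivative of the Pfaffian at $w_t$ in the direction $w_i$ is then a multiple of $w_i|_\Pi=0$. However, $\operatorname{Pf}(w_t)=\sum t_i^2t_{i+2}$ has the partial derivatives $t_{i-2}^2$. So $X$ is smooth.

Define $\mu_{11}\to\SL(E)$ by giving $e_\infty$ weight $0$ and $e_i$ weight $3^i$. Then $w_i$ has weight $3^i$, and $w_0\cdots w_4$ has weight $0$. The $3^i$ are the nonzero squares modulo $11$, and $-1$ is not a square. Hence $V$ has no vector of weight $0$, and \eqref{e linear} applies.
\end{proof}

\section{Genus 9}

\begin{nota}
Assume $p=2$ and let $\Sigma=\LG(3,6)$. On the big cell of symmetric matrices
\[
\begin{pmatrix}a&f&e\\f&b&d\\e&d&c\end{pmatrix},
\]
the space $V$ is spanned by the minors, and $\tau_\Sigma$ is the coefficient of $abcdef$. The principal minors are
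\[
\iota=1,\quad a,\ b,\ c,\quad a'=bc+d^2,\quad b'=ac+e^2,\quad c'=ab+f^2,\quad\delta=aa'+bb'+cc'.
\]
They are the extremal weight vectors, and they span the simple socle $S\subset V$, which is the $8$-dimensional spin module of $\Sp_6$. The quotient $V/S$ is the standard module, with basis
\[
d,\ e,\ f,\quad d'=ad+ef,\quad e'=be+df,\quad f'=cf+de.
\]
Set $S_0:=\la a,b,c,a',b',c'\ra$ and $s:=\iota+\delta$.
\end{nota}

\begin{prop}\label{p g9}
For general $\sigma_1,\sigma_2\in S_0$, the scheme
\[
X:=\{s=d+\sigma_1=e'+\sigma_2=0\}\subset\Sigma
\]
is a prime Fano threefold of genus $9$ that is not $F$-split.
\end{prop}

\begin{proof}
Let us show that $X$ is smooth. The space $S$ defines an equivariant finite morphism from $\Sigma$ onto the quadric
\[
Q^6=\{\iota\delta+aa'+bb'+cc'=0\}\subset\PP^7.
\]
For $x\in\Sigma$, let $J_x$ be the image of $S$ in the space of $1$-jets at $x$, and set $\Pi_x:=\PP(J_x^\vee)\subset\PP^7$. At the origin $o$ of the cell, $\Pi_o=\{a'=b'=c'=\delta=0\}$. By homogeneity, every $\Pi_x$ is a $3$-plane on $Q^6$.

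The smooth quadric $Q^6\cap\{s=0\}$ contains no $3$-plane, so $H:=\{s=0\}\subset\Sigma$ is smooth. The common zero of $s$ and $S_0$ in $\PP^7$ is not on $Q^6$, so $ks+S_0$ surjects onto every $J_x$. Hence $S_0$ has three-dimensional image in the $1$-jets on $H$ at every $x\in H$.

For $\lambda\in\PP^1$, set $w_\lambda:=\lambda_1d+\lambda_2e'$ and $\sigma_\lambda:=\lambda_1\sigma_1+\lambda_2\sigma_2$. If $X$ is not a smooth threefold at $x\in X$, then $w_\lambda+\sigma_\lambda$ has zero $1$-jet on $H$ at $x$ for some $\lambda$. For fixed $(\lambda,x)$, this condition together with $x\in X$ has codimension at least $3+1$ in $S_0\times S_0$. It can be satisfied only if $(\lambda,x)$ lies in
\[
Z:=\{(\lambda,x)\in\PP^1\times\Sigma\mid\text{the $1$-jet of $w_\lambda$ at $x$ lies in $J_x$}\}.
\]
The $1$-jet of $w\in V$ at $o$ lies in $J_o$ if and only if its class in $V/S$ lies in $\la d',e',f'\ra$, the Lagrangian subspace corresponding to $o$. So the fibre of $Z$ over $\lambda$ is the threefold $\LG(2,4)$ of Lagrangian subspaces containing the class of $w_\lambda$. Thus $Z$ is irreducible of dimension four. It contains $((0:1),o)$, and $o\notin H$. Therefore $Z\cap(\PP^1\times H)$ has dimension at most three, and $X$ is smooth for general $\sigma_1,\sigma_2$.

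Let us check \eqref{e linear}. Modulo squares, $s\equiv1+abc$, the elements of $S$ involve only $a,b,c$, and
\[
(d+\sigma_1)(e'+\sigma_2)\equiv b\,de+\sigma_2\,d+\sigma_1(be+df)+\sigma_1\sigma_2.
\]
Multiply this by a basis vector $v$ of $V$ and take the coefficient of $def$. For $v=e,f,d',f'$ we obtain $\sigma_1,b,\sigma_2,bc$, respectively, and for all other $v$ we obtain zero. None of these contains the monomial $1$ or $abc$. So their products with $1+abc$ do not contain $abc$.
\end{proof}

\begin{rem}\label{r g9}
The example in \cite[Proposition 6.9]{Tan26} is a general linear section of a hyperplane section of $\Sigma$ that is claimed not to be $F$-split. In fact every hyperplane section of $\Sigma$ is $F$-split. Indeed, the elements $w\in V$ with $\tau_\Sigma(wV^3)=0$ form a submodule. It does not contain the socle, because $\tau_\Sigma(\iota d'e'f')=1$, and so it is zero. The proof above keeps the idea of starting from a $G_2$-invariant hyperplane, but the other two hyperplanes must be special.
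\end{rem}

\section{Genus 10}

\begin{nota}
Let $G$ be the simple group of type $G_2$, with maximal torus $T$, Lie algebra $\g=\mathfrak t\oplus\bigoplus\g_\alpha$, and Chevalley root vectors $e_\alpha$. Let $\alpha_1$ and $\alpha_2$ be the short and the long simple root. In terms of fundamental weights, $\alpha_1=2\omega_1-\omega_2$ and $\alpha_2=-3\omega_1+2\omega_2$. The highest root is $\theta=3\alpha_1+2\alpha_2=\omega_2$.

Let $B$ be the negative Borel subgroup. Let $P\supset B$ be the parabolic subgroup whose Levi factor $L$ has the roots $\pm\alpha_1$, and set $\Sigma:=G/P$. Every prime Fano threefold $X$ of genus $10$ is a complete intersection of two hyperplanes in $\Sigma$ \cite[Theorem 1.2]{KanT}.
\end{nota}

\subsection{Characteristic three}

\begin{prop}\label{p g10 3}
If $p=3$, then every prime Fano threefold $X$ of genus $10$ is $F$-split.
\end{prop}

\begin{proof}
By Theorem \ref{t known}(3)(4), it suffices to prove $H^1(X,\Omega^2_X(3))=0$. We first argue as in \cite[Section 7]{Tan26}. The kernel of $\Omega^2_\Sigma(3)|_X\to\Omega_X^2(3)$ is an extension of $\Omega^1_X(2)^{\oplus2}$ by $\MO_X(1)$, so its $H^2$ vanishes. By the Koszul complex, it is enough to show
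\[
H^{4-m}(\Sigma,\Omega^2_\Sigma(m))=0\qquad\text{for }m=1,2,3.
\]

The tangent space of $\Sigma$ at the base point has the $P$-submodule $\g_1=\bigoplus_{n=0}^3\g_{n\alpha_1+\alpha_2}$, with quotient of weight $\omega_2$. The unipotent radical of $P$ acts trivially on $\g_1$. In the Chevalley lattice we have
\[
\tfrac1{n!}(\operatorname{ad}e_{-\alpha_1})^ne_{3\alpha_1+\alpha_2}=\pm e_{(3-n)\alpha_1+\alpha_2}\qquad(0\le n\le3).
\]
So the $L$-module $\g_1$ is generated by its highest weight vector, and comparing dimensions shows that it is a Weyl module. Its dual is the induced module $\nabla_L(3\omega_1-2\omega_2)$.

Tensor products and direct summands of modules with good filtrations have good filtrations \cite[Chapter II.4]{Jan}. Since $p$ is odd, this applies to $\wedge^2\g_1^\vee$. Its character shows that the factors are $\nabla_L(4\omega_1-3\omega_2)$ and $\nabla_L(-\omega_2)$. Let $\pi\colon G/B\to\Sigma$ be the projection. We conclude that $\Omega_\Sigma^2(m)$ is filtered by the bundles $\pi_*\cL_\lambda=R\pi_*\cL_\lambda$ with
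\[
\lambda=3\omega_1+(m-3)\omega_2,\qquad4\omega_1+(m-3)\omega_2,\qquad(m-1)\omega_2.
\]

Kempf vanishing disposes of the third weight, and of the first two when $m=3$. For the remaining cases we use \cite[Proposition II.5.4]{Jan}. If $m=2$, then $\la\lambda,\alpha_2^\vee\ra=-1$, and $\cL_\lambda$ has no cohomology. If $m=1$, then $\la\lambda,\alpha_2^\vee\ra=-2$, and $H^3(\cL_\lambda)\simeq H^2(\cL_{\lambda+\alpha_2})$. This group vanishes because $\lambda+\alpha_2\in\{0,\omega_1\}$.
\end{proof}

\subsection{Characteristic two}

For $p=2$, the module $\g$ is simple. So it is isomorphic to $V$ and carries a nondegenerate invariant bilinear form $\la\ ,\ \ra$. We regard $\Sigma$ as the orbit of $[e_\theta]$ in $\PP(\g)$, and write $\Sigma_s$ for its section by the hyperplane $\la s,-\ra=0$.

\begin{lem}\label{l bracket}
If a smooth threefold $\Sigma_s\cap\Sigma_t$ is not $F$-split, then $[s,t]=0$.
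\end{lem}

\begin{proof}
The trilinear form $\tau_\Sigma(stu)$ on $\g$ is invariant. It is nonzero, since $\Sigma$ is $F$-split and projectively normal. The module $\g^{\otimes3}$ has a good filtration, so its invariants have the same dimension as in characteristic zero, namely one. Therefore $\tau_\Sigma(stu)$ is a nonzero multiple of $\la[s,t],u\ra$. Now apply \eqref{e linear}.
\end{proof}

\begin{prop}\label{p g10 2}
If $p=2$, then every prime Fano threefold $X$ of genus $10$ is $F$-split.
\end{prop}

\begin{proof}
Suppose otherwise. Then $X=\Sigma_s\cap\Sigma_t$ with $[s,t]=0$. The coefficient of $z^2$ in $\det(z-\operatorname{ad}w)$ is a form of degree $12$ in $w$. After changing the basis of the pencil, we may assume that it vanishes at $s$. Let $h$ be the semisimple part of $s$. After conjugation, $h\in\mathfrak t$ \cite[11.8]{Bor91}, and then $d\alpha(h)=0$ for some root $\alpha$. As $\operatorname{ad}h$ is a polynomial in $\operatorname{ad}s$ without constant term, we have $[h,s]=[h,t]=0$.

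\smallskip
{\em Case $h\ne0$.}
Modulo twice the root lattice, the roots fall into three classes, which are permuted transitively by the Weyl group. One class is $\{\pm\alpha_1,\pm\theta\}$. So we may assume $d\alpha_1(h)=d\theta(h)=0$. Then $d\beta(h)\ne0$ for $\beta:=3\alpha_1+\alpha_2$, because $\alpha_1$ and $\beta$ form a basis of the character group.

The subgroup $H$ of type $A_1\times A_1$ with roots $\pm\alpha_1,\pm\theta$ fixes $h$. Hence every $x\in H\cdot e_\beta$ satisfies $[h,x]=d\beta(h)x$, and is therefore orthogonal to $s$ and $t$. As $\beta$ is long, it follows that $H\cdot[e_\beta]\subset X$. Now $e_\beta$ is a highest weight vector for $H$, with $\la\beta,\alpha_1^\vee\ra=3$ and $\la\beta,\theta^\vee\ra=1$. So this orbit is the image of $\PP^1\times\PP^1$ under a morphism given by sections of $\MO(3,1)$. It is a surface of degree at most $6$. This is absurd, because the degree of every surface on $X$ is divisible by $18$.

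\smallskip
{\em Case $h=0$.}
We may assume $s\in\mathfrak u:=\bigoplus_{\alpha>0}\g_\alpha$ \cite[14.26]{Bor91}. The affine tangent space of $\Sigma$ at $[e_\theta]$ is $ke_\theta+[\g,e_\theta]$. It lies in $\mathfrak t\oplus\mathfrak u$, which is orthogonal to $\mathfrak u$. Thus $\Sigma_w$ is singular at $[e_\theta]$ for every $0\ne w\in\mathfrak u$.

The singular locus of $\Sigma_s$ does not meet $\Sigma_t$, since $X$ is smooth. In particular $\la t,e_\theta\ra\ne0$, that is, the coefficient $t_{-\theta}$ of $e_{-\theta}$ in $t$ is nonzero. The coefficient of $e_{\alpha_2-\theta}$ in $[s,t]$ is $s_{\alpha_2}t_{-\theta}$, so $s_{\alpha_2}=0$. Hence $s$ stays in $\mathfrak u$ under the subgroup $\SL_2$ with roots $\pm\alpha_2$. It follows that $\Sigma_s$ is singular along the orbit of $[e_\theta]$ under this subgroup. That orbit is a line, so it meets $\Sigma_t$, a contradiction.
\end{proof}

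\section{Genus 12}

\begin{prop}\label{p g12}
If $p=2$, then every prime Fano threefold $X$ of genus $12$ is $F$-split.
\end{prop}

\begin{proof}
The threefold $X$ contains a line $\ell$, because it lifts to characteristic zero \cite[Theorem A]{KT1}, where lines exist by \cite{Sho}. We use the two-ray game of \cite[Section 4]{IKTT}, which is valid in every characteristic. It gives a flop $\Bl_\ell X\dashrightarrow\Bl_\Gamma V_5$, where $\Gamma$ is a smooth rational quintic curve. So it is enough to find a quadric $q$ containing $\Gamma$ with $\tau(q)\ne0$, in Notation \ref{n V5}.

The restriction map $H^0(V_5,\MO(1))\to H^0(\Gamma,\MO(1))$ goes from dimension $7$ to dimension $6$. If its kernel contains some $u\notin ka_3$, then Lemma \ref{l V5} provides $v$ with $\tau(uv)\ne0$, and we take $q=uv$.

Otherwise the kernel is $ka_3$. Then the restriction map is surjective and $a_0|_\Gamma\ne0$. On $\Gamma$, the first two equations of $V_5$ read $a_0a_4=a_2^2$ and $a_0a_5=a_1a_4$. Hence
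\[
a_1a_5=(a_1a_2/a_0)^2\qquad\text{on }\Gamma.
\]
As $\Gamma$ is normal, the rational section $a_1a_2/a_0$ of $\MO_\Gamma(1)$ is regular. It is thus the restriction of a linear form $v$. The quadric $q:=a_1a_5+v^2$ contains $\Gamma$, and $\tau(q)=1$ by Lemma \ref{l V5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main prime}]
The conditions are sufficient by Theorem \ref{t known}(2) and Propositions \ref{p g10 3}, \ref{p g10 2}, and \ref{p g12}. They are necessary by Propositions \ref{p low}, \ref{p g4}, \ref{p g6}, \ref{p g7}, \ref{p g8}, and \ref{p g9}.
\end{proof}

\section{Non-prime examples}\label{s examples}

\begin{nota}\label{n 3-2}
A threefold of No.\ 3-2 is a divisor on a toric $\PP^2$-bundle $P$ over $\PP^1\times\PP^1$. The Cox coordinates of $P$ are $s_0,s_1$ of class $H_1$, then $t_0,t_1$ of class $H_2$, then $u,v$ of class $M$, and finally $z$ of class $M-H_1-H_2$. We have $X\sim2M+H_2$ and $-K_X=(M+H_1)|_X$. The system $|M+H_1|$ is free and embeds $\{z\ne0\}$. It contracts exactly the curves in $\{z=0\}$ on which $(s_0:s_1)$ and $(u:v)$ are constant. Write
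\[
X\cap\{z=0\}=\{t_0q_0(u,v)+t_1q_1(u,v)=0\}.
\]
Then a smooth member $X$ is Fano if and only if the quadrics $q_0,q_1$ have no common zero.
\end{nota}

\begin{prop}\label{p examples}
Theorem \ref{main}(2) holds for the non-prime families.
\end{prop}

\begin{proof}
We use Lemma \ref{l Bertini} and Fedder's criterion throughout. In a double cover $y^2+ay+b=0$, the stated value of $a$ is for $p=2$, and $a=0$ otherwise.

\smallskip
($V_1$, $V_2$, $V_3$) Let $V_1\subset\PP(1,1,1,2,3)$ be given by $y^2+ay+z^3+b=0$. For $p=5$, take $b=x_0^6+x_1^6+x_2^6$, and note that $(y^2+z^3)^4\equiv0$. For $p\le3$, take $a=x_2^3$ and a general $b(x,z)$ of degree $6$ in the ideal $(x_0^p,x_1^p,x_2^p)$. These $b$ generate $1$-jets on $\{x\ne0\}\subset\PP(1,1,1,2)$, and the point of $V_1$ with $x=0$ is smooth. For $V_2$ and $p\le3$, take $a=x_3^2$ and a general quartic $b\in\m^{[p]}$ on $\PP^3$. For $V_3$ and $p=2$, take the Fermat cubic.

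\smallskip
(2-1, 2-3, 2-5, 2-11, $\PP^1\times S_d$) In each of the preceding examples, the same argument shows that $S_d:=\{x_0=0\}$ and $\Gamma:=\{x_0=x_1=0\}$ are smooth. The blowups $\Bl_\Gamma V_d$ are of No.\ 2-1, 2-3, 2-5, and the blowup of $V_3$ along a line is of No.\ 2-11. They are not $F$-split, because $V_d$ is not. By Lemma \ref{l blowup}(b), $S_d$ is not $F$-split, and hence neither is $\PP^1\times S_d$.

\smallskip
(2-2) For $p\le3$, take the double cover of $\PP^1_s\times\PP^2_x$ with $a=s_0x_0^2$ and a general $b\in(x_0^p,x_1^p,x_2^p)$ of bidegree $(2,4)$.

\smallskip
In the remaining cases $p=2$.

\smallskip
(2-8) The toric variety $V_7$ has Cox coordinates $x_0,x_1,x_2,w,e$, where $e$ defines the exceptional divisor and $(ex_0:ex_1:ex_2:w)$ is the map to $\PP^3$. Take $a=ex_0^2$, and let $b$ be a general combination of the anticanonical monomials other than $x_0x_1x_2we$. These monomials lie in $\m^{[2]}$. They generate $1$-jets, since they include $1$ and the three coordinates on each standard chart.

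\smallskip
(2-4, 2-6, 2-24) Take a general form in $\m^{[2]}$ of bidegree $(1,3)$ on $\PP^1\times\PP^3$, a general form in $\m^{[2]}$ of bidegree $(2,2)$ on $\PP^2\times\PP^2$, and the form $\sum x_iy_i^2$ on $\PP^2\times\PP^2$, respectively. The first two systems generate $1$-jets. In all three cases, $-K_P-2X$ has no cohomology on the ambient space $P$.

\smallskip
(3-2) In Notation \ref{n 3-2}, take $t_0u^2+t_1v^2+zf$ for a general $f\in\sum t_i^2H^0(M+H_1)$. This divisor is smooth on $\{z\ne0\}$ by Lemma \ref{l Bertini}, and its intersection with $\{z=0\}$ is smooth. So it is a Fano threefold. Its equation lies in $\m^{[2]}$. The class $-K_P-2X$ has no cohomology, as it has degree $-1$ on the fibres $\PP^2$.

\smallskip
(2-10) For general linear forms $\ell_1,\ell_2$, set
\[
q_1:=x_1y_1+x_2y_2+x_3y_3+\ell_1^2,\qquad q_2:=x_1y_2+x_3y_3+\ell_2^2.
\]
Their differentials are dependent only along two lines of $\PP^5$. After restriction to $\{x_3=y_3=0\}$, they are dependent only along one line. So $V_4:=\{q_1=q_2=0\}$ and $\Gamma:=V_4\cap\{x_3=y_3=0\}$ are smooth. We have
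\[
q_1q_2\equiv x_3y_3(x_1y_1+x_2y_2+x_1y_2).
\]
Hence $\tau_{V_4}$ kills all quadrics in the ideal $(x_3,y_3)$, and $\Bl_\Gamma V_4$ is not $F$-split.

\smallskip
(3-10) Blow up $Q=\{t^2+x_0x_1+y_0y_1=0\}$ along the disjoint conics $\{x_0=x_1=0\}$ and $\{y_0=y_1=0\}$. The trace of a cubic is the sum of its coefficients of $tx_0x_1$ and $ty_0y_1$. If the cubic contains both conics, then each of these equals its coefficient of $t^3$. So the trace is zero.
\end{proof}

\section{Picard number two}

\subsection{Blowups}

\begin{nota}\label{n blowups}
In each of the following cases, $X=\Bl_\Gamma Y$ for a smooth curve $\Gamma$ on a Fano threefold $Y$ of index $r$ with ample generator $H$. Let $E$ be the exceptional divisor. The class $H':=(r-1)H-E$ is free and defines the second contraction of $X$. Hence $\Gamma$ is cut out as a scheme by $\Lambda:=H^0(Y,\mathcal I_\Gamma(r-1))$.
\begin{center}\small
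\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|cccccc}
second contraction&$\dim\Lambda$&$\PP^3$&$Q$&$V_2$&$V_3$&$V_4$&$V_5$\\ \hline
del Pezzo fibration&$2$&2-4&2-7&2-3&2-5&2-10&2-14\\
conic bundle&$3$&2-9&2-13&&2-11&2-16&2-20\\
blowup of $\PP^3$ along a curve&$4$&2-12&2-17&&&&\\
blowup of $Q$ along a curve&$5$&&2-21&&&&
\end{tabular}
\end{center}
\end{nota}

\begin{lem}\label{l cubic}
Assume $p=3$. Let $f(x,y,z,t_1,\dots,t_n)$ be a cubic form such that $\gamma:=f|_{t=0}$ defines a smooth plane curve. Assume that the restriction of $f$ to every $\PP^3$ containing the plane $\{t=0\}$ has square in $\m^{[3]}$. Then, in suitable coordinates, $f=y^2z-xz^2-x^3+c(t)$.
\end{lem}

\begin{proof}
We have $\gamma^2\equiv0$, so the curve is supersingular, and we may assume $\gamma=y^2z-xz^2-x^3$. Set $A:=k[x,y,z]/\m^{[3]}$. Multiplication by $\gamma$ sends $x,y,z$ to $xy^2z-x^2z^2$, $-xyz^2$, $y^2z^2$, so it is injective on $A_1$. By duality, it maps $A_2$ onto $A_5$. Its kernel on $A_2$ thus has dimension three, and so it is spanned by the partial derivatives of $\gamma$.

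Write $f=\gamma+f_1+f_2+c(t)$, where $f_i$ has degree $i$ in $t$. The assumption says that $\gamma f_1=f_1^2+2\gamma f_2=0$ in $A$ for every value of $t$. By the first equation, we can make $f_1=0$ by adding linear forms in $t$ to $x,y,z$. The second then gives $f_2=0$.
\end{proof}

\begin{prop}\label{p odd}
Let $X$ be as in Notation \ref{n blowups}. If $p>2$ and $p>p_0$, then $X$ is $F$-split.
\end{prop}

\begin{proof}
By Lemma \ref{l blowup}(b), it suffices to find a normal $F$-split member $S$ of $\Lambda$. A general $S$ is smooth along $\Gamma$, because $\Lambda$ generates the twisted conormal bundle, which has rank two. So $S$ is isomorphic to a general member of $|H'|$. We have $-K_S=H|_S$, of degree $3$, $4$, or $d$ according as $Y$ is $\PP^3$, $Q$, or $V_d$.

If $\dim\Lambda\ge3$, then $S$ is smooth. For blowups this is Bertini's theorem. For conic bundles, the discriminant is reduced since $p>2$, and the inverse image of a transversal line is smooth \cite[Chapitre I]{Bea}. So Theorem \ref{t dP}(1) applies.

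If $\dim\Lambda=2$, then every member is smooth along its ample divisor $\Gamma$, and hence normal. By Theorem \ref{t dP}(2)(3), only No.\ 2-4 and No.\ 2-5 with $p=3$ remain. In these cases, suppose that no member of the pencil is $F$-split.

For No.\ 2-5, Lemma \ref{l cubic} shows that $V_3$ is defined by $\gamma(x,y,z)+c(t_1,t_2)$. The partial derivatives of $\gamma$ vanish at $(1:0:0)$. Those of a binary cubic in characteristic three also have a common zero. The line joining these two points meets $V_3$ in a singular point, which is absurd.

For No.\ 2-4, apply Lemma \ref{l cubic} to a general plane. It shows that each $0\ne f\in\Lambda$ equals $y_f^2z_f-x_fz_f^2$ modulo cubes, for independent linear forms $x_f,y_f,z_f$. The zero set of $df$ is the line $\{y_f=z_f=0\}$. The union of these lines is closed and disjoint from $\Gamma$, so it contains no surface. Hence the line does not depend on $f$.

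Take coordinates $x,y,z,t$ in which this line is $\{y=z=0\}$. The part of $f$ of degree one in $(x,t)$ is $-\bar x_f\otimes z_f^2\ne0$, and it depends linearly on $f$. In a pencil of tensors of rank one, one factor is constant. The squares of linear forms contain no pencil, so $z_f$ is constant up to scalars, say $z_f\in kz$. Then the coefficient of $y^2z$ is a linear function on $\Lambda$ with no nontrivial zero, which is absurd.
\end{proof}

\begin{prop}\label{p even}
Let $X$ be as in Notation \ref{n blowups}. If $p=2$ and $p_0=1$, then $X$ is $F$-split.
\end{prop}

\begin{proof}
Suppose otherwise. Then $\tau_Y(su)=0$ for all $s\in\Lambda$ and $u\in H^0(Y,H)$. For $Y=V_5$, this contradicts Lemma \ref{l V5}. Below we use Samuel's theorem: a smooth projective curve whose tangent lines all pass through one point is a line or a conic \cite[Theorem IV.3.9]{Har77}.

\smallskip
($Y=V_4$: No.\ 2-16) Let $\omega_1,\omega_2\in\wedge^2H^0(Y,H)$ be the polar forms of the two quadrics. Then $\tau_Y(su)=\omega_1\wedge\omega_2\wedge s\wedge u$. The union of the radicals of the members of the pencil is a closed subset of $\PP^5$ disjoint from $Y$, so it has dimension at most one. Thus every member has rank at least four.

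If all members had rank four, they would have a common radical, and the Pfaffian on the quotient would vanish at some member, a contradiction. So we may assume that $\omega_1=\sum x_i\wedge y_i$ is nondegenerate. Under the duality given by $\omega_1$, the pairing $\tau_Y(su)$ corresponds to $\omega_2+c\,\omega_1$ for some $c\in k$. Indeed, this is linear in $\omega_2$, it holds with $c=1$ for $x_i\wedge y_i$, and it holds with $c=0$ for the other basis vectors. So the radical of the pairing has dimension at most two, whereas $\dim\Lambda=3$.

\smallskip
($Y=Q$) Write $Q=\{x_0x_1+x_2x_3+x_4^2=0\}$. The values $\tau_Q(sx_j)$ for $j\le3$ are the coefficients of the monomials $x_ix_4$ ($i\le3$) in $s$. Hence $\partial/\partial x_4$ kills all equations of $\Gamma$, and all tangent lines of $\Gamma$ pass through one point. This is impossible, as $\deg\Gamma\ge4$.

\smallskip
($Y=\PP^3$: No.\ 2-9 and 2-12) Here $\Lambda\subset\m^{[2]}$, so all second partial derivatives of its elements vanish. The class $2H-E=H'-H$ is not effective, since $(H'-H)\cdot H'^2=-2$. So $\Gamma$ lies on no quadric, and all members of $\Lambda$ are irreducible.

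Let $R$ be the kernel of $H^0(\PP^3,H)\otimes\Lambda\to H^0(X,-K_X)$. The target has dimension $11$ for No.\ 2-9 and $13$ for No.\ 2-12. Thus $\dim R\ge1$ and $\dim R\geq3$, respectively. By irreducibility, every nonzero element of $R$ has tensor rank at least three. Suppose that its linear forms all vanish at a point $v$, say $v=(0:0:0:1)$. Then it is a relation $\sum_{i=0}^2x_if_i=0$ with independent $f_i\in\Lambda$. Applying $\partial_3\partial_j$ gives $\partial_3f_j=0$ for $j\le2$. So the derivative $\partial_v$ in the direction $v$ kills a three-dimensional subspace of $\Lambda$.

For No.\ 2-9, such a point $v$ exists because $\dim\Lambda=3$. Then $\partial_v\Lambda=0$, contrary to Samuel's theorem.

For No.\ 2-12, take $v\in\Gamma$. Evaluating the linear forms at $v$ gives a map $R\to\Lambda$. Differentiating the relations shows that its image consists of cubics singular at $v$, and these form a two-dimensional space. So the map has a kernel, and $\partial_v|_\Lambda$ has rank at most one. The $2\times2$ minors of $\partial_v|_\Lambda$ are quadrics in $v$ that vanish on $\Gamma$, so they vanish identically. A linear space of maps of rank at most one has a common kernel of codimension at most one, or a common image line. By Euler's formula $f=\sum x_i\partial_if$, the first case makes a nonzero element of $\Lambda$ vanish, and the second makes it reducible. Both are absurd.
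\end{proof}

\subsection{No.\ 2-6}

\begin{prop}\label{p 2-6}
If $p>2$, then every Fano threefold $X$ of No.\ 2-6 is $F$-split.
\end{prop}

\begin{proof}
Suppose first that $X$ is a double cover of $W$ with $L=\MO(1,1)$. The space $H^0(W,L^{p-1})$ is the Steinberg module of $\SL_3$, which is simple. So the nonzero invariant pairing $\tau_W(uv)$ on it is nondegenerate, and Lemma \ref{l trace}(2) applies.

Otherwise $X$ is a divisor of bidegree $(2,2)$ on $P=\PP^2\times\PP^2$. Write $\MO(m)$ for $\MO(m,m)$. Bott vanishing on $P$ gives $H^{>0}(\Omega^i_P(m)|_X)=0$ for $m\ge3$. The conormal sequence and its second exterior power then give $H^2(\Omega^1_X(m))=0$ for $m\ge3$ and $H^1(\Omega^2_X(m))=0$ for $m\ge5$. By Theorem \ref{t known}(3), we may assume $p=3$.

Write the equation as $f=y^tM(x)y$, where $M$ is a symmetric matrix of quadrics. Suppose $f^2\equiv0$. Modulo the $y_i^3$, the coefficients of $f^2$ are the $2\times2$ minors of $M$, up to sign. So the ideal $I$ of these minors lies in $(x_0^3,x_1^3,x_2^3)$.

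We claim that $M$ has rank at least two everywhere. If not, we may assume that $f=cy_0^2+x_1B_1(y)+x_2B_2(y)+\cdots$ near $(1:0:0)$. The minor $M_{11}M_{22}-M_{12}^2$ lies in $\m^{[3]}$, so it has no terms of degree two in $(x_1,x_2)$. This says that all binary forms $(x_1B_1+x_2B_2)|_{y_0=0}$ are degenerate. They then have a common zero, which gives a singular point of $X$. This proves the claim.

At a point where $M$ has kernel $ky$, the differential of $\det M$ is a nonzero multiple of $y^t(dM)y$. So $C:=\{\det M=0\}$ is a smooth sextic. The cokernel $N$ of $M\colon\MO_{\PP^2}(-2)^{\oplus3}\to\MO_{\PP^2}^{\oplus3}$ is a line bundle on $C$ with $H^1(N)=0$, and the adjugate of $M$ induces $N^{\otimes2}\simeq\MO_C(4)$. Consider the maps
\[
H^0(\MO_{\PP^2}(2))^{\oplus9}\to H^0(N(2))^{\oplus3}\to H^0(N^{\otimes2}(2))=H^0(\MO_C(6)).
\]
The first is surjective as $H^1(\MO_{\PP^2})=0$. The second is surjective because the kernel of $N(2)^{\oplus3}\to N^{\otimes2}(2)$ is a quotient of $N^{\oplus3}$ on a curve. Since $\det M\in I$, it follows that $I$ contains every sextic. This contradicts $(x_0x_1x_2)^2\notin\m^{[3]}$.
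\end{proof}

\section{The remaining families}\label{s rho3}

\begin{prop}\label{p equations}
Let $X$ be a Fano threefold.
\begin{enumerate}
\item If $X$ is of No.\ 2-18, 2-32, 3-1, 3-3, 3-4, 3-8, 3-17, 3-24, or 4-1, then it is $F$-split.
\item If $p>2$ and $X$ is of No.\ 2-8, 2-24, or 3-2, then it is $F$-split.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Fedder's criterion.

\smallskip
(2-32, 3-17, 3-24, 4-1) These are divisors $\{f=0\}$ on $\PP^2\times\PP^2$, $\PP^1\times\PP^1\times\PP^2$, $\mathbb F_1\times\PP^2$, and $(\PP^1)^4$. All monomials of $f$ are squarefree, so $f^{p-1}\not\equiv0$.

\smallskip
(2-24, 3-3, 3-8) These are divisors on $S\times\PP^2$, where $S$ is $\PP^2$, $\PP^1\times\PP^1$, or $\mathbb F_1$. The equation is a conic whose coefficients involve only squarefree monomials on $S$. The conic bundle over $S$ is generically smooth, since wild conic bundles occur only for $p=2$ and No.\ 2-24 or 3-10 \cite{MS03}, \cite[Section 7]{FanoIV}. A smooth conic is $F$-split, so $f^{p-1}\not\equiv0$.

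\smallskip
(3-2) In Notation \ref{n 3-2}, the general form $t_0q_0+t_1q_1$ has distinct roots, as $p>2$. Its $(p-1)$-st power is therefore not in $(u^p,v^p)$, and it has degree $p-1$ in $t$.

\smallskip
(2-8) This is a double cover of $V_7$. In the coordinates of Proposition \ref{p examples}, we have $b=w^2f_2(x)+wef_3(x)+e^2f_4(x)$. Here $f_2\ne0$, because the smooth ample branch divisor is irreducible. So $b^{(p-1)/2}$ contains $w^{p-1}f_2^{(p-1)/2}\not\equiv0$.

\smallskip
(2-18, 3-1, 3-4) The first two are double covers of $Y=\PP^1\times\PP^2$ and $Y=(\PP^1)^3$, with $L=\MO(1,1)$ and $L=\MO(1,1,1)$. The third is the base change of the first by $\mathbb F_1\to\PP^2$. In each case, no nonzero section of $L^{p-1}$ lies in $\m^{[p]}$. So we need only show $a\ne0$ when $p=2$, and it is enough to do so in the first two cases. If $a=0$, then $db$ is a nowhere vanishing section of $\Omega^1_Y\otimes L^2$. But $c_3(\Omega_Y^1\otimes L^2)$ equals $4$ and $16$, respectively.
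\end{proof}

\begin{prop}\label{p boundary}
The Fano threefolds in the two tables below are $F$-split, provided that $p>2$ in the case of No.\ 3-10.
\end{prop}

\begin{proof}
In the first table, $X$ is a blowup of $Y$ along disjoint smooth curves on $D$, and Lemma \ref{l blowup}(a) or (b) applies.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{3.7cm}|p{4.4cm}|p{6.2cm}}
No.&$Y$&$D$\\ \hline
2-15, 2-19, 2-22, 2-25, 2-27, 2-28, 2-30&$\PP^3$&a plane or an irreducible quadric\\
2-23, 2-26, 2-29, 2-31&$Q$&a hyperplane section\\
3-5&$\PP^1\times\PP^2$&$\PP^1\times(\text{smooth conic})$\\
3-21, 3-22, 4-5&$\PP^1\times\PP^2$&a toric boundary\\
3-18&$\PP^3$&two planes\\
3-9, 3-14&$\PP_{\PP^2}(\MO\oplus\MO(n))$, $n=2,1$&a section disjoint from the negative one\\
4-2&$\PP_{\PP^1\times\PP^1}(\MO\oplus\MO(1,1))$&a section disjoint from the negative one\\
4-3, 4-6, 4-8, 4-13&$(\PP^1)^3$&$(\text{diagonal})\times\PP^1$\\
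3-7, 3-11&$W$, $V_7$&a general member of the pencil in $|-\frac12K_Y|$ that cuts out the centre
\end{tabular}
\end{center}
In the last row, $D$ is smooth along an ample curve, hence normal, and it is $F$-split by Theorem \ref{t dP}(2)(3). In the other rows, the components of $D$ are normal toric surfaces.

In the second table, $D=D_1+D_2+D_3$ is anticanonical.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{1.7cm}|c|p{5.7cm}|p{6cm}}
No.&$Y$&centres&$D_1$; $D_2$\\ \hline
3-6, 3-12&$\PP^3$&an elliptic quartic or twisted cubic $C$, and a disjoint line&a smooth quadric through $C$; a plane through the line\\
3-16, 3-23&$\PP^3$&a point, then a twisted cubic or conic $C$ through it&a smooth quadric through $C$; a plane through the point\\
3-10, 3-15, 3-20&$Q$&disjoint $C_1,C_2$: two conics, a line and a conic, or two lines&a smooth hyperplane section through $C_1$; another hyperplane section through $C_2$\\
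3-19, 4-4&$Q$&two points on a smooth conic $C$, then (for 4-4) $C$ itself&two hyperplane sections cutting out $C$\\
5-1&$Q$&a conic $C$, then three exceptional fibres&two hyperplane sections cutting out $C$\\
4-7&$W$&one fibre of each projection&pullbacks of lines containing these fibres\\
3-13&$W$&a curve $C$ embedded as a conic by both projections&$\mathrm{pr}_1^{-1}(\mathrm{pr}_1(C))$; the pullback of a general line by $\mathrm{pr}_2$
\end{tabular}
\end{center}
The required smooth quadric surfaces exist. For an elliptic quartic, write $\MO_C(1)$ as a product of two non-isomorphic line bundles of degree two. A general hyperplane section of $Q$ through a line is smooth, and the same holds for a conic if $p>2$.

Except for No.\ 3-13, let $D_3$ be a general hyperplane section. The curve $D_1\cap D_2$ is a smooth conic or a divisor of bidegree $(1,1)$ on $\PP^1\times\PP^1$. So it is reduced, and $D_3$ meets it transversally. For No.\ 3-13, let $D_3$ be the pullback of a second general line by $\mathrm{pr}_2$. Then $D_2\cap D_3$ maps isomorphically to a general line under $\mathrm{pr}_1$, so it meets $D_1$ transversally.

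Thus condition (c) of Lemma \ref{l blowup} holds. At each stage, the crepant pullback of $D$ contains the next curve to be blown up, and it has multiplicity two at each point to be blown up. So it stays effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The prime case is Theorem \ref{main prime}, and (2) for the other families is Proposition \ref{p examples}. Let us prove (1) for a non-prime $X$. By Theorem \ref{t known}(1), we may assume $p_0<p\le5$.

If $\rho(X)=1$, then a general member of the ample generator is a smooth del Pezzo surface. We conclude by Theorem \ref{t dP}(1) and Lemma \ref{l blowup}(b).

If $X$ is of No.\ 2-2, then $p=5$, and $X$ is a double cover of $\PP^1\times\PP^2$ branched along a form $b$ of bidegree $(2,4)$. A general fibre over $\PP^1$ is $F$-split by Theorem \ref{t dP}(2)(3). Hence $b^2\notin(x_0^5,x_1^5,x_2^5)$, where the $x_i$ are the coordinates of $\PP^2$. Since $b^2$ has degree $4$ on $\PP^1$, we get $b^2\not\equiv0$, and $X$ is $F$-split.

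Propositions \ref{p odd}, \ref{p even}, \ref{p 2-6}, \ref{p equations}, and \ref{p boundary} cover all other families, apart from the products $\PP^1\times S_d$ and the toric families 2-33 to 2-36, 3-25 to 3-31, 4-9 to 4-12, 5-2, and 5-3. The products are $F$-split by Theorem \ref{t dP}(1), and the toric threefolds by Lemma \ref{l blowup}(a).
\end{proof}

\end{document}
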